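\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint,indentfirst}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Wloc}{W^{1,1}_{\mathrm{loc}}}

\begin{document}

\title{\bf\Large Brezis--Van Schaftingen--Yung Formulae at the Critical Exponent and Their Exact Range in Ball Banach Sobolev Spaces
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 46E35; Secondary 26D10, 42B25, 46E30.\endgraf
{\it Key words and phrases.} Brezis--Van Schaftingen--Yung formula, ball Banach function space, critical Sobolev exponent, rearrangement-invariant space, Muckenhoupt weight.}}
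\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $X$ be a ball Banach function space on $\Rn$ such that $X^{1/p}$ is a ball Banach function space and the Hardy--Littlewood maximal operator is bounded on $(X^{1/p})'$. We determine all $(p,q,\gamma)$ for which, on every such $X$,
$$
\sup_{\lambda>0}\lambda\left\|\left[\int_{\{y:\ |f(\cdot)-f(y)|>\lambda|\cdot-y|^{1+\frac\gamma q}\}}|\cdot-y|^{\gamma-n}\,dy\right]^{\frac1q}\right\|_X\sim\|\,|\nabla f|\,\|_X .
$$
Earlier results require $n(\frac1p-\frac1q)<1$. We show that the critical exponent $q=\frac{np}{n-p}$ is also allowed, including for $p=1$, unless $\gamma=-q$. At this exponent the formula on $L^p_w$ characterizes $w\in A_1$, and, for $\gamma\in(-q,0)$, the limiting identity on $L^p$ acquires an extra term, a Lorentz norm of $f$. For every $q$ and every $\gamma\neq0$, we also give a necessary and sufficient condition for the formula to hold on a rearrangement-invariant space. The main tool is an iterated truncation which removes the peaks of $f$ in the order of their heights.}
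\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

The Gagliardo semi-norm
$$
\left[\int_{\Rn}\int_{\Rn}\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}\,dy\,dx\right]^{\frac1p}
$$
is infinite at $s=1$ for every nonconstant $f$. Bourgain, Brezis and Mironescu \cite{BBM} recovered $\|\,|\nabla f|\,\|_{L^p}$ from it by a renormalized limit as $s\to1^-$. Brezis, Van Schaftingen and Yung \cite{BVY} did so by passing to a weak $L^p$ norm, and Brezis, Seeger, Van Schaftingen and Yung \cite{BSVY} placed their formula, together with one of Nguyen \cite{Ng}, in a one-parameter family. To describe this family, let $q,\lambda\in(0,\infty)$, $\gamma\in\mathbb R\setminus\{0\}$, $b:=\gamma/q$,
$$
E_{\lambda,b}[f]:=\left\{(x,y)\in\Rn\times\Rn:\ x\ne y,\ |f(x)-f(y)|>\lambda|x-y|^{1+b}\right\},
$$
and
\begin{equation}\label{T}
T_\lambda f(x):=\lambda\left[\int_{\Rn}\one_{E_{\lambda,b}[f]}(x,y)|x-y|^{\gamma-n}\,dy\right]^{\frac1q}.
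\end{equation}
We say that \emph{the formula holds on} a function space $X$ if
\begin{equation}\label{F}
\sup_{\lambda\in(0,\infty)}\|T_\lambda f\|_X\sim\|\,|\nabla f|\,\|_X\quad\text{for all }f\in\dot W^{1,X},
\end{equation}
with constants independent of $f$. Let
$$
\Gamma_{p,q}:=\mathbb R\setminus\{0\}\ \text{ if }p\in(1,\infty),\qquad \Gamma_{1,q}:=\mathbb R\setminus[-q,0].
$$
By \cite{BSVY}, the formula with $q=p$ holds on $L^p$ exactly when $\gamma\in\Gamma_{p,p}$. The value $\gamma=0$ is degenerate \cite{BSVY} and is excluded throughout.

Ball Banach function spaces \cite{SHYY} provide a common setting for weighted, variable and mixed-norm Lebesgue spaces, Morrey spaces, Orlicz spaces and others. In this setting \eqref{F} has been studied under the following hypothesis, where $p\in[1,\infty)$ and $\M$ is the Hardy--Littlewood maximal operator:
\begin{equation}\tag{$\mathrm H_p$}
X^{\frac1p}\text{ is a ball Banach function space and $\M$ is bounded on }(X^{\frac1p})'.
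\end{equation}
Dai et al.\ \cite{DLYYZ} treated $\gamma=n$. Zhu, Yang and Yuan \cite[Theorem 3.29]{ZYY} treated general $\gamma$, in several ranges of $q$, for spaces with absolutely continuous norm. Using a weighted form of an inequality of Cohen et al.\ \cite{CDDD}, Li et al.\ \cite{LYYZZ} then proved \eqref{F} under $(\mathrm H_p)$ whenever
\begin{equation}\label{old}
n\left(\frac1p-\frac1q\right)<1\quad\text{and}\quad\gamma\in\Gamma_{p,q}.
\end{equation}
Hu et al.\ \cite[Theorem 1.1]{HLYYZ} obtained the limiting identities in the same range, as well as higher-order versions. To our knowledge, \eqref{old} is the largest range known, and it is described as sharp in \cite{HLYYZ}. More recent work on the diagonal case $q=p$ includes two-weight estimates \cite{PSSY} and extensions to metric measure spaces \cite{HYYZ}.

In this article we show that the threshold in \eqref{old} is attained, with one exceptional value of $\gamma$. Call $(p,q,\gamma)$ \emph{admissible} if either \eqref{old} holds or
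\begin{equation}\label{crit}
n\left(\frac1p-\frac1q\right)=1\quad\text{and}\quad\gamma\in\Gamma_{p,q}\setminus\{-q\}.
\end{equation}
Our main result, Theorem \ref{main}, states that the formula holds on all spaces satisfying $(\mathrm H_p)$ \emph{if and only if} $(p,q,\gamma)$ is admissible. The critical case \eqref{crit} is new even for $X=L^p$. We deduce it from the inequality
\begin{equation}\label{FS}
\sup_{\lambda\in(0,\infty)}\int_{\Rn}(T_\lambda f)^p\,w\,dx\le C\int_{\Rn}|\nabla f|^p\,\M w\,dx,
\end{equation}
which we prove for arbitrary weights $w$. The critical case has two features of its own. First, the formula holds on $L^p_w$ only when $w\in A_1$ (Theorem \ref{weights}). Second, for $\gamma\in(-q,0)$ the usual limiting identity is false on $L^p$: the limit of $\|T_\lambda f\|_{L^p}^p$ as $\lambda\to0^+$ contains, besides the gradient term, the Lorentz norm in Peetre's form of the Sobolev inequality (Theorem \ref{limit}).

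One would also like to replace $(\mathrm H_p)$ by a condition on $X$ that is necessary as well as sufficient. We do this for all rearrangement-invariant spaces and all $(q,\gamma)$ (Theorem \ref{ri}), and for $L^p_w$ with $w\in A_p$, $1<p<q$ and $\gamma\neq-q$ (Theorem \ref{weights}). We do not have such a characterization for arbitrary $X$. Translation invariance does not suffice: the formula fails for every $(q,\gamma)$ on a mixed-norm Lebesgue space (Proposition \ref{mixed}), which answers a question in \cite{ZYY}.

The proofs for \eqref{old} sum a geometric series over scales, and the decay of that series is lost in the case \eqref{crit}. We instead cut off the peaks of $f$ one after another, from the lowest to the highest. Each cut flattens $f$ where it uses $\nabla f$, so no part of the gradient is used twice, and the errors are controlled by the diagonal theorem of \cite{BSVY}. This is a multiscale form of Maz'ya's truncation method \cite{Maz}, suggested by the removal of low-density pieces in density estimates for sets of finite perimeter. A related inductive choice of truncations along dyadic cubes is used for a diagonal estimate in \cite[Subsection 3.1]{GYYZ}.

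The article is organized as follows. Section \ref{s2} contains definitions and known estimates. In Section \ref{s3} we prove the upper estimate, the lower estimate and the limiting identities. Section \ref{s4} treats rearrangement-invariant spaces and proves that admissibility is necessary. Section \ref{s5} deals with weighted Lebesgue, Lorentz, Morrey and mixed-norm spaces.

We close with notation. Functions are real-valued and defined on $\Rn$, and a \emph{weight} is a nonnegative locally integrable function. We write $B_\rho:=B(\mathbf 0,\rho)$, $w(E):=\int_Ew$, $w_E:=\fint_Ew:=w(E)/|E|$, and $\M_sg:=[\M(|g|^s)]^{1/s}$, where $\M$ is taken over uncentered balls. The standard half-open dyadic cubes form the set $\mathcal D$. A cube $Q$ has edge length $l_Q$ and concentric dilates $kQ$. The symbol $\lambda\to L_\gamma$ means $\lambda\to\infty$ if $\gamma>0$ and $\lambda\to0^+$ if $\gamma<0$. With $e$ any unit vector, put
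$$
c_{q,\gamma}:=\left[\frac1{|\gamma|}\int_{\mathbb S^{n-1}}|e\cdot\omega|^q\,d\omega\right]^{\frac1q},\qquad q_*:=\frac{nq}{n+q},\qquad r:=\max\{1,q_*\}.
$$
Constants implied by $\lesssim$ and $\sim$ never depend on $f$ or $\lambda$ unless we say so. We call $(q,\gamma)$ \emph{exceptional} if $b=-1$, or if $b\in(-1,0)$ and $r=1$. Since $n(\frac1p-\frac1q)\le1$ means $p\ge q_*$,
\begin{equation}\label{adm}
(p,q,\gamma)\text{ is admissible}\iff p>r,\ \text{ or }\ p=r\text{ and $(q,\gamma)$ is not exceptional}.
\end{equation}

\section{Ball Banach Function Spaces and Preliminary Estimates}\label{s2}

We begin with the definition from \cite{SHYY}.

\begin{definition}
A Banach space $X$ of measurable functions, whose norm is defined (possibly as $\infty$) on all measurable functions, is a \emph{ball Banach function space} if
\begin{enumerate}
\item[(i)] $\|f\|_X=0$ only when $f=0$ a.e., and $|g|\le|f|$ a.e.\ implies $\|g\|_X\le\|f\|_X$;
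\item[(ii)] $0\le f_k\uparrow f$ a.e.\ implies $\|f_k\|_X\uparrow\|f\|_X$;
\item[(iii)] for every ball $B$, one has $\one_B\in X$ and $\int_B|f|\le C_B\|f\|_X$ for all $f\in X$.
\end{enumerate}
The space $\dot W^{1,X}$ consists of all $f\in\Wloc$ with $|\nabla f|\in X$. The norm of $X$ is \emph{absolutely continuous} if $\|f\one_{E_j}\|_X\to0$ whenever $f\in X$ and $\one_{E_j}\to0$ a.e.
\end{definition}

The space $X^{1/p}$ is defined by $\|f\|_{X^{1/p}}:=\|\,|f|^{1/p}\|_X^p$, and the associate space $X'$ by $\|w\|_{X'}:=\sup\{\int|fw|:\|f\|_X\le1\}$. Every ball Banach function space satisfies Fatou's lemma and coincides isometrically with its second associate space; see \cite[Lemmas 3.4 and 3.20]{ZYY}. Hence, under $(\mathrm H_p)$,
\begin{equation}\label{dual}
\|h\|_X^p=\sup\left\{\int_{\Rn}|h|^pw\,dx:\ w\ge0,\ \|w\|_{(X^{1/p})'}\le1\right\}.
\end{equation}

The next lemma lists classical facts on Sobolev functions; see \cite[Chapters 4 and 6]{EG}.

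\begin{lemma}\label{classical}
Let $f\in\Wloc$ and $g:=|\nabla f|$. Let $s\in[1,\infty)$ and $\sigma\in(0,\infty)$ satisfy $n(\frac1s-\frac1\sigma)\le1$.
\begin{enumerate}
\item[\rm(i)] For a.e.\ $x$ and all $\rho>0$, $[\fint_{B(x,\rho)}|f-f(x)|^\sigma]^{1/\sigma}\lesssim\rho\,\M_sg(x)$.
\item[\rm(ii)] If $f$ vanishes outside a cube $Q$, then $[\fint_Q|f|^\sigma]^{1/\sigma}\lesssim l_Q[\fint_Qg^s]^{1/s}$.
\item[\rm(iii)] For $x,y$ outside a null set, $|f(x)-f(y)|\lesssim|x-y|[\M g(x)+\M g(y)]$.
\item[\rm(iv)] For a.e.\ $x$, $\delta^{-1}[f(x+\delta h)-f(x)]\to\nabla f(x)\cdot h$ in $L^1_{\rm loc}(dh)$ as $\delta\to0^+$.
\item[\rm(v)] $\nabla f=0$ a.e.\ on every set on which $f$ is constant.
\end{enumerate}
\end{lemma}

We use the following two results. The first is from \cite[Theorems 1.3 and 1.4]{BSVY} and the second from \cite{FS}.

\begin{lemma}\label{bsvy}
Let $p\in[1,\infty)$ and $b\ne0$, with $b\notin[-1,0]$ if $p=1$. For every $f\in\dot W^{1,L^p}$ and $\lambda>0$,
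$$
\lambda^p\iint_{E_{\lambda,b}[f]}|x-y|^{bp-n}\,dx\,dy\lesssim\int_{\Rn}|\nabla f|^p\,dx .
$$
\end{lemma}

\begin{lemma}\label{fs}
If $s\in(1,\infty)$, then $\int(\M h)^sw\le C_{n,s}\int|h|^s\M w$ for all measurable $h$ and all weights $w$.
\end{lemma}

We also need some elementary properties of \eqref{T}. Part (iv) is the maximal function argument of \cite{BSVY,ZYY}, combined with Sobolev's inequality.

\begin{lemma}\label{basic}
Let $\lambda\in(0,\infty)$.
\begin{enumerate}
\item[\rm(i)] For $\theta\in(0,1)$, $T_\lambda(u+v)\le C_q[\theta^{-1}T_{\theta\lambda}u+(1-\theta)^{-1}T_{(1-\theta)\lambda}v]$, with $C_q=1$ if $q\ge1$.
\item[\rm(ii)] If $f$ is $L$-Lipschitz, then $T_\lambda f\lesssim L$.
\item[\rm(iii)] If $\sigma>q$ and $\widetilde T_\lambda$ is defined with $(\sigma,b\sigma)$ in place of $(q,\gamma)$, then $T_\lambda f\lesssim\widetilde T_\lambda f$.
\item[\rm(iv)] If $s>r$ and $f\in\Wloc$, then $T_\lambda f\lesssim\M_s(|\nabla f|)$ a.e.
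\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $E_{\lambda,b}[u+v]\subset E_{\theta\lambda,b}[u]\cup E_{(1-\theta)\lambda,b}[v]$. Part (ii) follows from
\begin{equation}\label{polar}
\int_{\{|h|^b<\rho\}}|h|^{\gamma-n}\,dh=\frac{|\mathbb S^{n-1}|}{|\gamma|}\rho^q
\end{equation}
with $\rho=L/\lambda$. For (iii), split the integral in \eqref{T} at $\lambda|x-y|^b=\rho$. By \eqref{polar}, $(T_\lambda f)^q\le C\rho^q+\rho^{q-\sigma}(\widetilde T_\lambda f)^\sigma$, and it remains to optimize in $\rho$.

For (iv), choose $\sigma>q$ with $n(\frac1s-\frac1\sigma)\le1$. Put $A:=\M_s(|\nabla f|)(x)$ and $a_k:=\lambda2^{kb}$. Apply Lemma \ref{classical}(i) and Chebyshev's inequality on each annulus $2^{k-1}\le|x-y|<2^k$. Since $b\neq0$, this gives
$$
T_\lambda f(x)^q\lesssim\sum_{k\in\mathbb Z}a_k^q\min\{1,(A/a_k)^\sigma\}\lesssim A^q.\qedhere
$$
\end{proof}

\section{Brezis--Van Schaftingen--Yung Formulae in the Whole Range}\label{s3}

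The main result of this article is the following.

\begin{theorem}\label{main}
Let $p\in[1,\infty)$, $q\in(0,\infty)$ and $\gamma\in\mathbb R\setminus\{0\}$. The following statements are equivalent.
\begin{enumerate}
\item[\rm(i)] The triple $(p,q,\gamma)$ is admissible.
\item[\rm(ii)] There is $C=C(n,p,q,\gamma)$ such that \eqref{FS} holds for all $f\in\Wloc$ and all weights $w$.
\item[\rm(iii)] There is $C=C(n,p,q,\gamma)$ such that, for every ball Banach function space $X$ satisfying $(\mathrm H_p)$ and every $f\in\dot W^{1,X}$,
$$
c_{q,\gamma}\|\,|\nabla f|\,\|_X\le\sup_{\lambda\in(0,\infty)}\|T_\lambda f\|_X\le C\|\M\|^{1/p}_{(X^{1/p})'\to(X^{1/p})'}\|\,|\nabla f|\,\|_X.
$$
\item[\rm(iv)] The formula \eqref{F} holds on $L^p$.
\end{enumerate}
\end{theorem}

\begin{remark}
In the range \eqref{old}, the equivalence of norms in (iii) is due to \cite{LYYZZ}. For $q=p$ and $\gamma\notin[-n,0]$, inequality \eqref{FS} is proved for $C^1$ functions in \cite[Corollary 1.3]{PSSY}. In the diagonal case $p=q=1$, Theorem \ref{main} extends it to $\gamma\in[-n,-1)$.
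\end{remark}

We prove (i)$\Rightarrow$(ii) in Subsection \ref{ss31}, (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) in Subsection \ref{ss32}, and (iv)$\Rightarrow$(i) at the end of Section \ref{s4}.

\subsection{Upper Estimate}\label{ss31}

Fix $f\in\Wloc$ and write $g:=|\nabla f|$. For $Q\in\mathcal D$, let $m_Q$ be the smallest median of $f$ on $Q$. Thus each of $\{f\ge m_Q\}$ and $\{f\le m_Q\}$ covers at least half of $Q$, and
\begin{equation}\label{median}
|m_Q-c|\le2\fint_Q|f-c|\quad\text{for all }c\in\mathbb R.
\end{equation}
For $\mu>0$, let
$$
F_Q^\mu:=\left\{y\in3Q:\ |f(y)-m_Q|>\mu l_Q^{1+b}\right\},
$$
and call $Q$ \emph{$\mu$-heavy} if $|F_Q^\mu|\ge2^{-n-1}|Q|$. Define
\begin{align*}
H_\mu f(x)&:=\sup\left\{\mu l_Q^b:\ x\in Q,\ Q\text{ is $\mu$-heavy}\right\}\qquad(\sup\emptyset:=0),\\
U_\mu f&:=\sum_{Q\in\mathcal D}\mu l_Q^b\,\one_{\{y\in5Q:\ |f(y)-m_Q|>\mu l_Q^{1+b}\}},\\
S_\mu f&:=\left[\sum_{Q\in\mathcal D}(\mu l_Q^b)^p\left(\frac{|F_Q^\mu|}{|Q|}\right)^{\frac pq}\one_Q\right]^{\frac1p}.
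\end{align*}
Clearly $H_\mu f\lesssim S_\mu f$. Moreover, \eqref{median} and Poincar\'e's inequality give $\mu l_Q^b\lesssim\fint_{3Q}g$ for every $\mu$-heavy cube, so that
\begin{equation}\label{HM}
H_\mu f\lesssim\M g.
\end{equation}

The core of the proof is the following estimate.

\begin{proposition}\label{core}
Let $(p,q,\gamma)$ be admissible with $\gamma\ne-q$. Then, for every $\mu>0$ and every weight $w$,
$$
\int_{\Rn}(S_\mu f)^pw\,dx\lesssim\int_{\Rn}g^p\,\M w\,dx,
$$
where the constant depends only on $n$, $p$, $q$ and $\gamma$.
\end{proposition}

Its proof needs three lemmas. The first is a telescoping argument of the kind used in \cite{DLYYZ,ZYY,LYYZZ}.

\begin{lemma}\label{tele}
Let $\mu>0$ and $\mu_j:=\frac15\mu2^{(j-1)(1+b)-j/2}$. Then $U_\mu f\lesssim\sum_{j\ge0}2^{-j/2}H_{\mu_j}f$ a.e.
\end{lemma}

\begin{proof}
Let $x$ be a Lebesgue point of $f$. Suppose that $x\in5Q$ and $|f(x)-m_Q|>t:=\mu l_Q^{1+b}$. For $j\ge0$, let $P_j$ be the dyadic cube containing $x$ with edge length $2^{1-j}l_Q$. Then $Q\subset5P_1\subset3P_0$, and $m_{P_j}\to f(x)$ by \eqref{median}. Hence
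$$
t<|m_Q-m_{P_0}|+\sum_{j\ge0}|m_{P_{j+1}}-m_{P_j}|.
$$
Since $1+\sum_{j\ge0}2^{-j/2}<5$, there are $j\ge0$ and a dyadic cube $R\subset3P_j$ with $l_R=l_{P_j}/2$ such that
$$
|m_R-m_{P_j}|>\tfrac152^{-j/2}t=\mu_jl_{P_j}^{1+b}.
$$
At least half of $R$ lies in $F_{P_j}^{\mu_j}$, so $P_j$ is $\mu_j$-heavy. Also $\mu l_Q^b=10\cdot2^{-j/2}\mu_jl_{P_j}^b$, and each pair $(j,P_j)$ arises from at most $5^n$ cubes $Q$. Therefore
$$
U_\mu f(x)\le10\cdot5^n\sum_{j\ge0}2^{-j/2}\sum_{P\ni x,\ P\ \mu_j\text{-heavy}}\mu_jl_P^b .
$$
The inner sum consists of distinct terms of a geometric progression. It is thus at most $(1-2^{-|b|})^{-1}H_{\mu_j}f(x)$.
\end{proof}

\begin{lemma}\label{heavy}
If $p\in[1,\infty)$ and $\gamma\in\Gamma_{p,q}$, then $\|U_\mu f\|_{L^p}\lesssim\|g\|_{L^p}$, uniformly in $\mu>0$.
\end{lemma}

\begin{proof}
Assume $g\in L^p$. By Lemma \ref{tele}, it suffices to bound $\|H_\mu f\|_{L^p}$ uniformly in $\mu$. Let $Q$ be $\mu$-heavy. Then one of the sets $\{y\in3Q:\pm(f(y)-m_Q)>\mu l_Q^{1+b}\}$ has measure at least $2^{-n-2}|Q|$. Pair it with the half of $Q$ on which $\pm(f-m_Q)\le0$. We obtain a subset of $Q\times3Q$, of measure at least $2^{-n-3}|Q|^2$, on which $|f(x)-f(y)|>\mu l_Q^{1+b}$.

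Discard the pairs with $|x-y|<\delta l_Q$, where $|B_\delta|=2^{-n-4}$. The remaining set $Z_Q$ has measure at least $2^{-n-4}|Q|^2$, and $|x-y|\sim l_Q$ on it. Hence $Z_Q\subset E_{c\mu,b}[f]$ for some $c=c(n,b)>0$, and the sets $Z_Q$ have bounded overlap. By Lemma \ref{bsvy},
$$
\|H_\mu f\|_{L^p}^p\le\sum_{Q\ \mu\text{-heavy}}\mu^pl_Q^{n+bp}\lesssim\mu^p\iint_{E_{c\mu,b}[f]}|x-y|^{bp-n}\,dx\,dy\lesssim\|g\|_{L^p}^p.\qedhere
$$
\end{proof}

The third lemma is the iterated truncation. The hypothesis $\gamma\ne-q$ enters here.

\begin{lemma}\label{peel}
Let $b\ne-1$, $A:=5^n(1-2^{-|1+b|})^{-1}$, $\mu>0$ and $\nu:=\mu/(A+2)$. For every finite set $\mathcal F\subset\mathcal D$, there are nonnegative functions $v_Q\in W^{1,1}(\Rn)$, $Q\in\mathcal F$, such that $v_Q=0$ outside $5Q$, $v_Q\ge\nu l_Q^{1+b}$ a.e.\ on $F_Q^\mu$, and
\begin{equation}\label{sumgrad}
\sum_{Q\in\mathcal F}|\nabla v_Q|\le2g+2U_\nu f\quad\text{a.e.}
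\end{equation}
\end{lemma}

\begin{proof}
Enumerate $\mathcal F$ as $Q_1,\dots,Q_N$ so that $t_i:=\nu l_{Q_i}^{1+b}$ is nondecreasing in $i$. Write $m_i:=m_{Q_i}$ and $l_i:=l_{Q_i}$. For $j<i$, the number $t_j$ has the form $2^{-k|1+b|}t_i$ with $k\ge0$, and $k$ determines $l_j$. A point lies in at most $5^n$ cubes $5Q$ of a given size. Hence
\begin{equation}\label{geom}
\sum_{j<i}t_j\one_{5Q_j}\le At_i .
\end{equation}
Let $\eta_i:=t_i[1-\operatorname{dist}(\cdot,3Q_i)/l_i]_+$. Then $0\le\eta_i\le t_i\one_{5Q_i}$, $\eta_i=t_i$ on $3Q_i$, and $|\nabla\eta_i|\le\nu l_i^b\one_{5Q_i}$ a.e. Starting from $f_0:=f$, define
$$
v_i^+:=\min\left\{(f_{i-1}-m_i-t_i)_+,\ \eta_i\right\},\qquad f_i:=f_{i-1}-v_i^+ .
$$
By \eqref{geom}, $f-At_i\le f_{i-1}\le f$. Consequently, $v_i^+=t_i$ on $\{y\in3Q_i:\ f(y)>m_i+(A+2)t_i\}$.

We claim that, almost everywhere,
\begin{equation}\label{step}
|\nabla f_i|+|\nabla v_i^+|\le|\nabla f_{i-1}|+2\nu l_i^b\,\one_{\{y\in5Q_i:\ f(y)>m_i+t_i\}}.
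\end{equation}
To see this, apply Lemma \ref{classical}(v) on each of three sets.
\begin{itemize}
\item On $\{f_{i-1}-m_i-t_i\le0\}$, we have $v_i^+=0$. Hence $\nabla v_i^+=0$ and $\nabla f_i=\nabla f_{i-1}$.
\item On $\{0<f_{i-1}-m_i-t_i\le\eta_i\}$, we have $f_i=m_i+t_i$. Hence $\nabla f_i=0$ and $\nabla v_i^+=\nabla f_{i-1}$.
\item On $\{f_{i-1}-m_i-t_i>\eta_i\}$, we have $v_i^+=\eta_i$ and $f>m_i+t_i$. Hence $\nabla v_i^+=\nabla\eta_i$ and $|\nabla f_i|\le|\nabla f_{i-1}|+|\nabla\eta_i|$.
\end{itemize}
This proves \eqref{step}. Summing it over $i$, we obtain
$$
\sum_{i=1}^N|\nabla v_i^+|\le g+2\sum_{i=1}^N\nu l_i^b\,\one_{\{y\in5Q_i:\ f(y)>m_i+t_i\}}.
$$
The same construction, applied to $-f$ and the numbers $-m_i$, gives functions $v_i^-$. Since $(A+2)t_i=\mu l_i^{1+b}$, the functions $v_{Q_i}:=v_i^++v_i^-$ have the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
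Put $\alpha_Q:=(\mu l_Q^b)^p|Q|(|F_Q^\mu|/|Q|)^{p/q}$, so that $\int(S_\mu f)^pw=\sum_Q\alpha_Qw_Q$.

\emph{Step 1: the unweighted estimate.} Let $\mathcal F\subset\mathcal D$ be finite and take $v_Q$ from Lemma \ref{peel}. Lemma \ref{classical}(ii), with $s=p$ and $\sigma=q$, gives $\alpha_Q\lesssim\int|\nabla v_Q|^p$. Since $p\ge1$, \eqref{sumgrad} and Lemma \ref{heavy} yield
$$
\sum_{Q\in\mathcal F}\alpha_Q\lesssim\int_{\Rn}\bigg(\sum_{Q\in\mathcal F}|\nabla v_Q|\bigg)^pdx\lesssim\|g\|_{L^p}^p .
$$
Therefore
\begin{equation}\label{global}
\sum_{Q\in\mathcal D}\alpha_Q\lesssim\int_{\Rn}g^p\,dx .
\end{equation}

\emph{Step 2: localization.} For every $R\in\mathcal D$,
\begin{equation}\label{local}
\sum_{Q\in\mathcal D,\ Q\subset R}\alpha_Q\lesssim\int_{3R}g^p\,dx .
\end{equation}
Indeed, assume that the right-hand side is finite. By the extension theorem for a cube, Poincar\'e's inequality and scaling, there is $\widetilde f\in W^{1,p}(\Rn)$ with $\widetilde f=f-f_{3R}$ on $3R$ and $\|\,|\nabla\widetilde f|\,\|_{L^p}\lesssim\|g\|_{L^p(3R)}$. For $Q\subset R$, the numbers $\alpha_Q$ are the same for $f$ and $\widetilde f$. So \eqref{local} follows from \eqref{global} for $\widetilde f$.

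\emph{Step 3: weights.} There is $c_n>0$ such that $w_Q>s$ implies $9Q\subset\Omega_s:=\{\M w>c_ns\}$. We claim that
\begin{equation}\label{layer}
\sum_{Q:\ w_Q>s}\alpha_Q\lesssim\int_{\Omega_s}g^p\,dx .
\end{equation}
If $\Omega_s=\Rn$, this follows from \eqref{global}. Otherwise, each cube in the sum lies in a maximal dyadic cube $R$ with $9R\subset\Omega_s$. For such $R$ and $x\in3R$, the $\ell^\infty$-distance from $x$ to $\Rn\setminus\Omega_s$ is between $3l_R$ and $18l_R$. Thus the cubes $3R$ have bounded overlap, and \eqref{layer} follows from \eqref{local}. Integrating \eqref{layer} over $s\in(0,\infty)$ gives $\sum_Q\alpha_Qw_Q\lesssim\int g^p\M w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(i)}$\Rightarrow${\rm(ii)}]
We use \eqref{adm} and distinguish two cases.

\emph{Case 1)} $p>r$. Choose $s\in(r,p)$. Then \eqref{FS} follows from Lemma \ref{basic}(iv) and Lemma \ref{fs}, the latter applied to $g^s$ with exponent $p/s$.

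\emph{Case 2)} $p=r$ and $(q,\gamma)$ is not exceptional. In particular, $\gamma\ne-q$. If $q<p$, then $p=1$, because $q>q_*$. In that situation Lemma \ref{basic}(iii) lets us replace $(1,q,\gamma)$ by the admissible triple $(1,1,b)$. So we may assume $q\ge p$.

Let $\mu:=2^{-1-|1+b|}\lambda$. Given $(x,y)\in E_{\lambda,b}[f]$, let $Q$ be the dyadic cube containing $x$ with $l_Q/2\le|x-y|<l_Q$. Then $y\in3Q$ and $|f(x)-f(y)|>2\mu l_Q^{1+b}$, so $x\in F_Q^\mu$ or $y\in F_Q^\mu$. Hence
$$
T_\lambda f(x)^q\lesssim\sum_{Q\ni x}(\mu l_Q^b)^q\left[\one_{F_Q^\mu}(x)+\frac{|F_Q^\mu|}{|Q|}\right].
$$
As $q\ge p\ge1$, it follows that
\begin{equation}\label{pointwise}
T_\lambda f\lesssim U_\mu f+S_\mu f .
\end{equation}
By Lemma \ref{tele}, $U_\mu f\lesssim\sum_j2^{-j/2}S_{\mu_j}f$. Minkowski's inequality and Proposition \ref{core} now give \eqref{FS}.
\end{proof}

\subsection{Lower Estimate}\label{ss32}

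The lower estimate needs no hypothesis on $X$. The argument is that of \cite{BSVY}.

\begin{lemma}\label{lower}
Let $X$ be a ball Banach function space, $q\in(0,\infty)$, $\gamma\ne0$ and $f\in\Wloc$. Then
$$
\liminf_{\lambda\to L_\gamma}\|T_\lambda f\|_X\ge c_{q,\gamma}\|\,|\nabla f|\,\|_X.
$$
\end{lemma}

\begin{proof}
Let $\delta:=\lambda^{-1/b}$, so that $\delta\to0$ as $\lambda\to L_\gamma$. The substitution $y=x+\delta h$ gives
\begin{equation}\label{scaled}
T_\lambda f(x)^q=\int_{\{h:\ |f(x+\delta h)-f(x)|/\delta>|h|^{1+b}\}}|h|^{\gamma-n}\,dh .
\end{equation}
In polar coordinates, for $\xi\in\Rn$,
\begin{equation}\label{linear}
\int_{\{h:\ |\xi\cdot h|>|h|^{1+b}\}}|h|^{\gamma-n}\,dh=c_{q,\gamma}^q|\xi|^q .
\end{equation}
Let $x$ be as in Lemma \ref{classical}(iv). Every sequence $\delta_k\to0$ has a subsequence along which the difference quotients converge for a.e.\ $h$. By Fatou's lemma, $\liminf_{\lambda\to L_\gamma}T_\lambda f(x)\ge c_{q,\gamma}|\nabla f(x)|$. Fatou's lemma in $X$ finishes the proof.
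\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(ii)}$\Rightarrow${\rm(iii)}$\Rightarrow${\rm(iv)}]
Let $Y:=X^{1/p}$, $w\ge0$ and $\|w\|_{Y'}\le1$. Then $w$ is a weight, and \eqref{FS} gives
$$
\int_{\Rn}(T_\lambda f)^pw\,dx\le C\|\,|\nabla f|^p\|_Y\|\M w\|_{Y'}\le C\|\M\|_{Y'\to Y'}\|\,|\nabla f|\,\|_X^p.
$$
Now (iii) follows from \eqref{dual} and Lemma \ref{lower}. Since $\M$ is bounded on $L^\infty$, the space $L^p$ satisfies $(\mathrm H_p)$. So (iii) implies (iv).
\end{proof}

\subsection{Limiting Identities at the Critical Exponent}

The limits in the range \eqref{old} are known \cite[Theorem 1.1]{HLYYZ}, so we consider only the critical case. Recall from \cite{Pe} that, if $1<p<n$, $q=\frac{np}{n-p}$ and $f\in\dot W^{1,L^p}$, then there is a unique constant $f_\infty$ with $f-f_\infty\in L^q$, and
\begin{equation}\label{peetre}
N(f):=\left[\int_0^\infty t^{p-1}\left|\{|f-f_\infty|>t\}\right|^{\frac pq}dt\right]^{\frac1p}\lesssim\|\,|\nabla f|\,\|_{L^p}.
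\end{equation}
Up to a constant factor, $N(f)$ is the norm of $f-f_\infty$ in the Lorentz space $L^{q,p}$.

\begin{theorem}\label{limit}
Let $p\in[1,n)$, $q=\frac{np}{n-p}$ and $\gamma\in\Gamma_{p,q}\setminus\{-q\}$.
\begin{enumerate}
\item[\rm(i)] Let $X$ be a ball Banach function space with absolutely continuous norm that satisfies $(\mathrm H_p)$. If $\gamma\in(-q,0)$, assume also that $\rho^{-n/p}\|\one_{B_\rho}\|_X\to0$ as $\rho\to\infty$. Then, for every $f\in\dot W^{1,X}$,
$$
\lim_{\lambda\to L_\gamma}\|T_\lambda f\|_X=c_{q,\gamma}\|\,|\nabla f|\,\|_X .
$$
\item[\rm(ii)] If $\gamma\in(-q,0)$, so that $p>1$, then, for every $f\in\dot W^{1,L^p}$,
$$
\lim_{\lambda\to0^+}\|T_\lambda f\|_{L^p}^p=c_{q,\gamma}^p\|\,|\nabla f|\,\|_{L^p}^p+\frac{|\mathbb S^{n-1}|}{1+\gamma/q}N(f)^p .
$$
\end{enumerate}
\end{theorem}

We need the following density result, which is \cite[Corollary 2.18]{DLYYZ}; see also \cite[Lemma 3.28]{ZYY}.

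\begin{lemma}\label{dense}
Let $X$ satisfy $(\mathrm H_p)$ and have an absolutely continuous norm. For every $f\in\dot W^{1,X}$, there are $f_k\in C^\infty$ with compactly supported gradients such that $\|\,|\nabla(f-f_k)|\,\|_X\to0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{limit}]
Let $\Lambda(f)$ denote either the upper or the lower limit of $\|T_\lambda f\|_X$ as $\lambda\to L_\gamma$. Since $q>1$, Lemma \ref{basic}(i) and Theorem \ref{main}(iii) give, for $\theta\in(0,1)$,
$$
\Lambda(f)\le\theta^{-1}\Lambda(u)+C(1-\theta)^{-1}\|\,|\nabla(f-u)|\,\|_X .
$$
Thus $\Lambda$ is continuous on $\dot W^{1,X}$. The right-hand sides in (i) and (ii) are continuous as well, by \eqref{peetre}. Since $n\ge2$, each $f_k$ in Lemma \ref{dense} is constant outside a ball. We may therefore assume $f\in C_{\rm c}^\infty(B_R)$ with $R\ge1$. In the rest of the proof, constants may depend on $f$ and $X$.

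Let $x_k\to x$ and $\lambda_k\to L_\gamma$. The domains of integration in \eqref{scaled} lie in $\{|h|^b<\|\,|\nabla f|\,\|_{L^\infty}\}$, on which $|h|^{\gamma-n}$ is integrable. The set $\{h:|\nabla f(x)\cdot h|=|h|^{1+b}\}$ is null. By dominated convergence and \eqref{linear}, $T_{\lambda_k}f(x_k)\to c_{q,\gamma}|\nabla f(x)|$. Hence
\begin{equation}\label{unif}
T_\lambda f\to c_{q,\gamma}|\nabla f|\quad\text{uniformly on bounded sets as }\lambda\to L_\gamma.
\end{equation}
If $|x|\ge2R$, only the points $y\in B_R$ contribute to $T_\lambda f(x)$, and so
\begin{equation}\label{tail}
T_\lambda f(x)\le C\lambda|x|^{b-\frac nq}\one_{\{\lambda|x|^{1+b}\le C\}}.
\end{equation}

To prove (i), let $\phi(\rho):=\rho^{-n/p}\|\one_{B_\rho}\|_X$. For $\rho\ge1$ and any weight $w$, we have $w(B_\rho)\le\rho^n\int_{B_1}\M w$. By \eqref{dual} and $(\mathrm H_p)$, $\phi$ is bounded on $[1,\infty)$. Since $1+\frac nq=\frac np$, \eqref{tail} gives
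$$
\left\|\one_{\Rn\setminus B_{2R}}T_\lambda f\right\|_X\le C\sum_{k\ge1:\ \lambda2^{k(1+b)}\le C}\lambda2^{k(1+b)}\phi(2^k).
$$
If $b>0$, the sum is empty for large $\lambda$. If $b<-1$, it is $O(\lambda)$. If $b\in(-1,0)$, then for each $J$ it is at most $C_J\lambda+C\sup_{k>J}\phi(2^k)$. In every case it tends to $0$ as $\lambda\to L_\gamma$. Together with \eqref{unif}, this proves (i).

To prove (ii), fix $K>1$ and let $d(t):=|\{|f|>t\}|$. Note that $(\gamma-n)\frac pq=(1+b)p-n$. If $R_1\ge2R$ is large enough, then, for $|x|\ge R_1$ and $t:=\lambda|x|^{1+b}$,
$$
K^{-1}|x|^{-n}t^pd(Kt)^{\frac pq}\le T_\lambda f(x)^p\le K|x|^{-n}t^pd(t/K)^{\frac pq}.
$$
Integrate over $|x|\ge R_1$, using $t$ as the radial variable, and let $\lambda\to0^+$. The two bounds tend to $K^{\mp(p+1)}|\mathbb S^{n-1}|(1+b)^{-1}N(f)^p$. By \eqref{unif}, the integral of $(T_\lambda f)^p$ over $B_{R_1}$ tends to $c_{q,\gamma}^p\|\,|\nabla f|\,\|_{L^p}^p$. Letting $K\to1$ proves (ii).
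\end{proof}

\section{Characterization in Rearrangement-Invariant Spaces}\label{s4}

Let $g^*$ denote the nonincreasing rearrangement of $g$. A ball Banach function space $X$ is \emph{rearrangement invariant} if $\|g\|_X$ depends only on $g^*$. Write $h\prec_rg$ if
$$
\int_0^t(h^*)^r\le\int_0^t(g^*)^r\quad\text{for all }t>0.
$$
We call $X$ \emph{$r$-monotone} if there is $C$ such that $h\prec_rg$ implies $\|h\|_X\le C\|g\|_X$. This is the condition by which Lorentz and Shimogaki \cite{LS} described the interpolation spaces between $L^r$ and $L^\infty$.

\begin{theorem}\label{ri}
Let $X$ be a rearrangement-invariant ball Banach function space, $q\in(0,\infty)$, $\gamma\ne0$ and $r=\max\{1,\frac{nq}{n+q}\}$.
\begin{enumerate}
\item[\rm(i)] If $(q,\gamma)$ is not exceptional, the formula holds on $X$ if and only if $X$ is $r$-monotone. In particular, if $r=1$ and $\gamma\notin[-q,0]$, it holds on every such $X$.
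\item[\rm(ii)] If $(q,\gamma)$ is exceptional, the formula holds on $X$ if and only if $\M_r$ is bounded on $X$.
\end{enumerate}
\end{theorem}

We use three standard facts from \cite[Chapters 2 and 3]{BS}. Every rearrangement-invariant $X$ is $1$-monotone. One has $(\M g)^*(t)\sim t^{-1}\int_0^tg^*$. Finally, for $K\ge1$,
\begin{equation}\label{dil}
|\{|h|>\alpha\}|\le K|\{|g|>\alpha\}|\ \text{ for all }\alpha>0\quad\Longrightarrow\quad\|h\|_X\le K\|g\|_X.
\end{equation}
We also use the theorem of Lerner and P\'erez \cite{LP}: if $\M$ is bounded on a quasi-Banach function space, then so is $\M_s$ for some $s>1$.

The necessity rests on two lemmas. For a ball $B$, let $T_\lambda^B$ be defined by \eqref{T} with the integration restricted to $y\in B$.

\begin{lemma}\label{cone}
Let $G,\varepsilon,\lambda>0$ and $l\ge4\varepsilon$ satisfy
\begin{equation}\label{tie}
G\varepsilon=2\cdot4^{|1+b|}\lambda l^{1+b}.
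\end{equation}
Let $u:=G(\varepsilon-|\cdot-x_0|)_+$ and $B\supset B(x_0,l)$. Then $T_\lambda^Bu(x)\gtrsim G(\varepsilon/l)^{n/q_*}$ whenever $l/2\le|x-x_0|<l$.
\end{lemma}

\begin{proof}
For $y\in B(x_0,\varepsilon/2)$, we have $l/4\le|x-y|\le2l$ and $u(y)-u(x)>G\varepsilon/2\ge\lambda|x-y|^{1+b}$. Hence $T^B_\lambda u(x)\gtrsim\lambda l^b(\varepsilon/l)^{n/q}\sim G(\varepsilon/l)^{1+n/q}$.
\end{proof}

In the next lemma we use Cantor-type staircases, as is done in \cite[Section 6]{BSVY}.

\begin{lemma}\label{block}
Let $0<\beta\le G$ and $a>0$. Let $I:=[\beta,G]$ if $(q,\gamma)$ is exceptional, and let $I:=\{\beta\}$ if $(q,\gamma)$ is not exceptional and $r>1$. In either case, for all $\lambda$ close enough to $L_\gamma$, there are a ball $B$ and a Lipschitz function $u$ supported in $B$ such that $|\nabla u|\le G$, $|\{\nabla u\ne0\}|\le a$, and
\begin{equation}\label{blockeq}
\left|\{x\in B:\ T_\lambda^Bu(x)>c\alpha\}\right|\ge c\,a\,(G/\alpha)^r\quad\text{for all }\alpha\in I.
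\end{equation}
Here $c\in(0,1)$ depends only on $n$, $q$ and $\gamma$.
\end{lemma}

\begin{proof}
It suffices to construct $u$ with $a$ replaced by $a_0:=|\{\nabla u\ne0\}|$, where $a_0\to0$ as $\lambda\to L_\gamma$. Indeed, the sum of $\lfloor a/a_0\rfloor$ translates of $u$, placed in disjoint translates of $B$, then has the stated properties in any ball containing those translates.

\emph{Case 1)} $r>1$, so that $r=q_*$. Take the function of Lemma \ref{cone}, with $l:=4\varepsilon(G/\beta)^{r/n}$ and $B:=B(x_0,l)$. Condition \eqref{tie} prescribes the value of $\lambda\varepsilon^b$. Thus it determines $\varepsilon$, and $\varepsilon\to0$ as $\lambda\to L_\gamma$. Lemma \ref{cone} gives \eqref{blockeq} for $\alpha=\beta$. If $(q,\gamma)$ is exceptional, then $b=-1$ and \eqref{tie} does not involve $l$. We may then apply Lemma \ref{cone} with $l=4\varepsilon(G/\alpha)^{r/n}$ for every $\alpha\in[\beta,G]$.

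\emph{Case 2)} $r=1$ and $b\in[-1,0)$. Let $(m,\tau):=(2,2^{-1/(1+b)})$ if $b>-1$, and $(m,\tau):=(1,\frac12)$ if $b=-1$. Then $m\tau^{1+b}=1$ and $\theta:=m\tau=\tau^{-b}\in(0,1)$. Choose $N$ with $G\theta^N\le\beta$, and define $L$ by $7\lambda L^b=G\theta^N$. Then $L\to0$ as $\lambda\to0^+$.

Start from $[4L,5L]$, and replace each interval, $N$ times in succession, by $m$ disjoint closed subintervals whose length is $\tau$ times as large. Let $\varphi$ be the continuous function on $[0,\infty)$ which vanishes on $[5L,\infty)$, has slope $-G$ on the intervals of generation $N$, and has slope $0$ elsewhere. An interval $J$ of generation $k\le N$ has length $d:=\tau^kL$, and across it $\varphi$ drops by
$$
m^{-k}G\theta^NL=7\lambda d^{1+b}.
$$
Let $u(x):=\varphi(|x|)$ and $B:=B_{8L}$. Then $a_0\sim\theta^NL^n$.

Suppose $|x|\in J$. For $y$ in the balls $B(x\pm2d\frac{x}{|x|},d)\subset B$, the number $|y|$ lies to the right and to the left of $J$, respectively, and $d<|x-y|<3d$. Since $\varphi$ is monotone, on one of these two balls
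$$
|u(x)-u(y)|\ge\tfrac72\lambda d^{1+b}>\lambda|x-y|^{1+b}.
$$
Thus $T_\lambda^Bu\gtrsim\lambda d^b=\frac17G\theta^{N-k}$ on a set of measure comparable to $\theta^kL^n\sim\theta^{k-N}a_0$. Given $\alpha\in[\beta,G]$, choosing $k\in\{0,\dots,N\}$ with $G\theta^{N-k+1}<\alpha\le G\theta^{N-k}$ gives \eqref{blockeq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ri}]
By Lemma \ref{lower}, only the upper estimate is at issue.

\emph{Sufficiency in} (ii). The theorem of Lerner and P\'erez, applied to $X^{1/r}$, shows that $\M_s$ is bounded on $X$ for some $s>r$. Now apply Lemma \ref{basic}(iv).

\emph{Sufficiency in} (i). We use a Lipschitz truncation, as in the interpolation theory of Sobolev spaces \cite{DS}. Let $g:=|\nabla f|$ and $t>0$, and assume that $V:=\int_0^t(g^*)^r$ is finite. Put $\alpha:=(\M g)^*(t)$ and $\Omega:=\{\M g>\alpha\}$. Then $|\Omega|\le t$ and $t\alpha^r\lesssim V$. By Lemma \ref{classical}(iii) and McShane's extension theorem, there is a $C\alpha$-Lipschitz function $f_2$ equal to $f$ a.e.\ outside $\Omega$. The gradient of $f_1:=f-f_2$ vanishes a.e.\ outside $\Omega$, and so
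$$
\int_{\Rn}|\nabla f_1|^r\lesssim\int_\Omega g^r+t\alpha^r\lesssim V .
$$
The triple $(r,q,\gamma)$ is admissible. By \eqref{FS} with $w=1$ and Lemma \ref{basic}(i) and (ii),
$$
\int_0^t[(T_\lambda f)^*]^r\lesssim\|T_{\lambda/2}f_1\|_{L^r}^r+t\alpha^r\lesssim V.
$$
Hence $T_\lambda f\prec_rCg$, and $r$-monotonicity gives the upper estimate.

For the necessity, assume that the formula holds on $X$. We use the following construction. Let $g_0=\sum_kG_k\one_{A_k}$ be a finite sum, with disjoint sets $A_k$ of finite positive measure, and let $0<\beta_k\le G_k$. Apply Lemma \ref{block} to each triple $(\beta_k,G_k,|A_k|)$ with one common $\lambda$. Translate the resulting balls so that they are disjoint, and let $f$ be the sum of the translated functions. Then $|\nabla f|^*\le g_0^*$, and so
\begin{equation}\label{test}
\|T_\lambda f\|_X\lesssim\|g_0\|_X.
\end{equation}
Moreover, $T_\lambda f$ satisfies the lower bound \eqref{blockeq} in each of the disjoint balls.

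\emph{Necessity in} (ii). Take all $\beta_k$ equal to some $\beta\le\min_kG_k$. By \eqref{blockeq} and the weak type $(1,1)$ of $\M$, for every $\alpha\ge\beta$,
$$
|\{T_\lambda f>c\alpha\}|\ge c\,\alpha^{-r}\int_{\{g_0\ge\alpha\}}g_0^r\gtrsim|\{\M_rg_0>2\alpha\}|.
$$
By \eqref{dil} and \eqref{test}, $\|(\M_rg_0-2\beta)_+\|_X\lesssim\|g_0\|_X$, uniformly in $\beta$. Let $\beta\to0$, and approximate a general $|g|$ from below by simple functions. It follows that $\M_r$ is bounded on $X$.

\emph{Necessity in} (i). We may assume $r>1$. Let $0\le g\in X$ and $h\prec_rg$. By monotone approximation, we may assume that $h=\sum_{i=1}^N\beta_i\one_{D_i}$, where $\beta_1>\dots>\beta_N>0$ and the $D_i$ are disjoint sets of finite positive measure. For $s>0$,
$$
\int(h^r-s)_+=\sup_{t>0}\left[\int_0^t(h^*)^r-st\right]\le\int(g^r-s)_+ .
$$
Take $s=\beta_i^r/2$ and put $\widetilde g:=2^{1/r}g$. We get
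$$
\sum_{j\le i}\beta_j^r|D_j|\le2\int(h^r-s)_+\le\int_{\{\widetilde g>\beta_i\}}\widetilde g^{\,r}.
$$
Hence we can choose successively disjoint sets $A_i\subset\{\widetilde g>\beta_i\}$ with $\int_{A_i}\widetilde g^{\,r}=\beta_i^r|D_i|$. Next choose a simple function $g_0=\sum_{i,k}G_{ik}\one_{A_{ik}}\le\widetilde g$, with disjoint sets $A_{ik}\subset A_i$, such that
$$
G_{ik}\ge\beta_i\quad\text{and}\quad\sum_kG_{ik}^r|A_{ik}|\ge\tfrac12\beta_i^r|D_i|.
$$
Carry out the construction above with the triples $(\beta_i,G_{ik},|A_{ik}|)$. By \eqref{blockeq}, there are disjoint sets, of measure at least $\frac c2|D_i|$, on which $T_\lambda f>c\beta_i$. Thus $|\{h>\alpha\}|\le\frac2c|\{T_\lambda f>c\alpha\}|$ for all $\alpha>0$. By \eqref{dil} and \eqref{test}, $\|h\|_X\lesssim\|g\|_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(iv)}$\Rightarrow${\rm(i)}]
Apply Theorem \ref{ri} to $X=L^p$. The operator $\M_r$ is bounded on $L^p$ only if $p>r$. For $N\geq1$, the relation $N^{-1/r}\one_{(0,N)}\prec_r\one_{(0,1)}$ between rearrangements shows that $L^p$ is $r$-monotone only if $p\ge r$. By \eqref{adm}, $(p,q,\gamma)$ is admissible. This completes the proof of Theorem \ref{main}.
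\end{proof}

\section{Applications in Specific Function Spaces}\label{s5}

\subsection{Weighted Lebesgue Spaces}

Recall that $w\in A_1$ means $\M w\lesssim w$ a.e. For $p\in(1,\infty)$, $w\in A_p$ means $\sup_Bw_B[(w^{-1/(p-1)})_B]^{p-1}<\infty$. An $A_p$ weight is doubling, and $\M$ is bounded on $L^p_w$ when $p>1$.

\begin{theorem}\label{weights}
\begin{enumerate}
\item[\rm(i)] Let $(p,q,\gamma)$ satisfy \eqref{crit}, and let $v,w$ be weights. The inequality
$$
\sup_{\lambda\in(0,\infty)}\int_{\Rn}(T_\lambda f)^pw\,dx\lesssim\int_{\Rn}|\nabla f|^pv\,dx
$$
holds for all $f\in\Wloc$ if and only if $\M w\lesssim v$ a.e. In particular, for $w>0$ a.e., the formula holds on $L^p_w$ if and only if $w\in A_1$.
\item[\rm(ii)] Let $1<p<q<\infty$, $\gamma\notin\{0,-q\}$ and $w\in A_p$. The formula holds on $L^p_w$ if and only if
\begin{equation}\label{balance}
\frac{w(B(x,l))}{w(B(x,\varepsilon))}\lesssim\left(\frac l\varepsilon\right)^{p+\frac{np}q}\quad\text{for all }x\in\Rn\text{ and }0<\varepsilon<l.
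\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{balance} is the balance condition of Chanillo and Wheeden \cite{CW} for the pair consisting of $w$ and Lebesgue measure.

\begin{proof}
Test the inequality on the function of Lemma \ref{cone}, with $G=1$ and $\lambda$ given by \eqref{tie}. For all $x$ and $l\ge4\varepsilon$, we get
\begin{equation}\label{wtest}
(\varepsilon/l)^{np/q_*}\,w\big(B(x,l)\setminus B(x,l/2)\big)\lesssim v(B(x,\varepsilon)).
\end{equation}
In (i) we have $q_*=p$. Let $\varepsilon\to0$ at a Lebesgue point $x$ of $v$, and sum over dyadic annuli. This gives $w(B(x,l))\lesssim l^nv(x)$ for all $l$, and hence $\M w\lesssim v$ a.e. The converse is \eqref{FS}. In (ii), \eqref{balance} follows from \eqref{wtest} with $v=w$ and the doubling property.

It remains to prove that \eqref{balance} is sufficient in (ii). Let $g:=|\nabla f|\in L^p_w$. By Lemma \ref{tele} and \eqref{HM}, $U_\mu f\lesssim\M g$ for every $\mu$. The proof of \eqref{pointwise} used only $q\ge p\ge1$, so it suffices to bound $\|S_\mu f\|_{L^p_w}$. Take $v_Q$ and $\nu$ from Lemma \ref{peel}, and put $h:=|\nabla v_Q|^pw$ and $m:=\int h$. By \eqref{sumgrad} and the boundedness of $\M$ on $L^p_w$, it is enough to show that
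\begin{equation}\label{wsob}
(\nu l_Q^b)^pw(Q)\left(\frac{|F_Q^\mu|}{|Q|}\right)^{\frac pq}\lesssim m.
\end{equation}
We use Hedberg's argument \cite{Hed}. For $y\in F_Q^\mu$ and $j\ge0$, let $B^j:=B(y,5\sqrt n\,2^{-j}l_Q)$. The estimate $v_Q(y)\lesssim\int|\nabla v_Q(z)|\,|y-z|^{1-n}\,dz$ and the $A_p$ condition give, for a.e.\ such $y$,
$$
\nu l_Q^b\lesssim\sum_{j\ge0}2^{-j}\fint_{B^j}|\nabla v_Q|\lesssim\sum_{j\ge0}2^{-j}\left[\frac{h(B^j)}{w(B^j)}\right]^{\frac1p}.
$$
By \eqref{balance} and $q>p$,
$$
\nu l_Q^b\,w(Q)^{\frac1p}\lesssim\sum_{j\ge0}2^{\frac{jn}q}\min\left\{m,\ 2^{-jn}|Q|\M h(y)\right\}^{\frac1p}\lesssim m^{\frac1p-\frac1q}\left[|Q|\M h(y)\right]^{\frac1q}.
$$
The weak type $(1,1)$ of $\M$ now yields \eqref{wsob}.
\end{proof}

\subsection{Lorentz Spaces}

For $s\in(1,\infty)$ and $\tau\in[1,\infty]$, the Lorentz space $L^{s,\tau}$ is defined by the quasi-norm $\|t^{1/s}g^*(t)\|_{L^\tau(dt/t)}$. This is equivalent to a rearrangement-invariant norm.

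\begin{corollary}
The formula holds on $L^{s,\tau}$ if and only if either $s>r$, or $s=\tau=r$ and $(q,\gamma)$ is not exceptional.
\end{corollary}

\begin{proof}
If $h\prec_rg$, then $h^*\lesssim(\M_rg)^*$. So the boundedness of $\M_r$ implies $r$-monotonicity. For $s>r$, $\M_r$ is bounded on $L^{s,\tau}$ by interpolation, and Theorem \ref{ri} applies. The case $s=\tau=r$ is Theorem \ref{main}.

In the remaining cases, $L^{s,\tau}$ is not $r$-monotone. Indeed, for $N\ge3$, let
$$
\psi_N(t):=[(1+t)\log N]^{-1/r}\one_{(0,N-1)}(t).
$$
Then $N^{-1/r}\one_{(0,N)}\prec_r\psi_N\prec_r\one_{(0,1)}$. If $s<r$, compare the first and last functions. If $s=r$ and $\tau\ne r$, these two have norms comparable to $1$, while the norm of $\psi_N$ is comparable to $(\log N)^{1/\tau-1/r}$.
\end{proof}

\subsection{Morrey Spaces}

For $1\le p\le\alpha<\infty$, the Morrey space $M_p^\alpha$ has the norm $\sup_B|B|^{\frac1\alpha-\frac1p}\|g\|_{L^p(B)}$, the supremum being over all balls.

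\begin{corollary}
If $(p,q,\gamma)$ is admissible, in particular in the critical case \eqref{crit}, then the formula holds on $M^\alpha_p$.
\end{corollary}

\begin{proof}
Apply \eqref{FS} with $w=\one_B$. Since $\M\one_B\lesssim\sum_{k\ge0}2^{-kn}\one_{2^kB}$,
$$
\int_B(T_\lambda f)^p\,dx\lesssim|B|^{1-\frac p\alpha}\|\,|\nabla f|\,\|_{M_p^\alpha}^p\sum_{k\ge0}2^{-knp/\alpha}.
$$
The lower estimate is Lemma \ref{lower}.
\end{proof}

\subsection{Mixed-Norm Lebesgue Spaces}

It is asked in \cite[Remark 5.8(iii)]{ZYY} whether the formula extends to mixed-norm Lebesgue spaces whose smallest exponent is $1$. In general it does not.

\begin{proposition}\label{mixed}
Let $n=2$, $s\in(1,\infty)$ and $\|g\|_X:=\int_{\mathbb R}[\int_{\mathbb R}|g(x_1,x_2)|^s\,dx_1]^{1/s}\,dx_2$. Then the formula fails on $X$ for every $q\in(0,\infty)$ and every $\gamma\ne0$.
\end{proposition}

\begin{proof}
Fix $N\in\mathbb N$. For $1\le j\le N$, let
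$$
l_j:=2^{-j},\qquad a_j:=2\cdot5^{|1+b|}l_j^{1+b},\qquad L_j:=\Lambda a_j^{-s},
$$
where $\Lambda$ is so large that every $L_j\ge1$. Let $\chi(t):=\min\{1,(3-|t|)_+\}$ and $\varphi:=\sum_ja_j\chi((\cdot-c_j)/L_j)$, with $c_j$ chosen so that the supports are disjoint. Let $\psi$ be the continuous function which vanishes outside $(0,2)$, equals $1$ on $[2^{-N},1]$, and is affine on the two remaining intervals. For $f(x):=\varphi(x_1)\psi(x_2)$,
$$
\|\,|\nabla f|\,\|_X\le2\|\varphi\|_{L^s}+2\|\varphi'\|_{L^s}\le2(6N\Lambda)^{1/s}+o(1)\quad\text{as }\Lambda\to\infty.
$$
Suppose that $|x_1-c_j|\le L_j$ and $x_2\in(-2l_j,-l_j]$. If $|y_1-x_1|\le l_j$ and $y_2\in[l_j,2l_j]$, then $2l_j\le|x-y|\le5l_j$ and $f(y)-f(x)=a_j>|x-y|^{1+b}$. Hence $T_1f(x)\gtrsim l_j^b\sim a_j/l_j$, and
$$
\|T_1f\|_X\gtrsim\sum_{j=1}^Na_jL_j^{1/s}=N\Lambda^{1/s}.
$$
Letting first $\Lambda\to\infty$ and then $N\to\infty$ shows that the upper estimate in \eqref{F} fails.
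\end{proof}

\end{document}
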